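\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Sn}{\mathbb{S}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\br}[1]{[\![#1]\!]}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\tmf}{\mathit{tmf}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\End}{End}
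\DeclareMathOperator{\tr}{tr}

\title[The duality resolution from an octahedron]{The duality resolution at $n=p=2$ from an octahedron}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short geometric construction of the resolution of $E^{h\G_2^1}$ at height $2$ and the prime $2$ due to Beaudry--Bobkova--Henn. It arises from the cell filtration of a closed $3$-manifold obtained by gluing opposite faces of an octahedron. The construction needs no obstruction theory and does not rely on the earlier resolution of $E^{h\Sn_2^1}$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Let $E$ be Morava $E$-theory of height $2$ at the prime $2$, attached to a formal group law $\Gamma$ over $\F_4$. We allow both the Honda law $\Gamma_H$ and the law $\Gamma_E$ of the supersingular curve $y^2+y=x^3$. Write $\Sn_2\subset\G_2$ for the small and extended Morava stabilizer groups, and $\Sn_2^1\subset \G_2^1$ for their norm one subgroups.

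Duality resolutions originate in the work of Goerss, Henn, Mahowald and Rezk at the prime $3$ \cite{GHMR}. At the prime $2$, Beaudry \cite{Beaudry}, building on their ideas, gave an algebraic resolution for $\Sn_2^1$. Bobkova and Goerss \cite{BG} realized it by a resolution of spectra
\begin{equation}\label{eq:BG}
E^{h\Sn_2^1}\to E^{hG_{24}}\to E^{hC_6}\to E^{hC_6}\to \Sigma^{48}E^{hG_{24}}.
\end{equation}
Beaudry, Bobkova and Henn \cite{BBH} then incorporated the Galois group. Our purpose is to give a simpler proof of their main theorem. The finite groups in the statement are defined in Section~\ref{sec:groups}, and resolutions in Definition~\ref{def:res}.

\begin{theorem}\label{thm:top}
For $\Gamma=\Gamma_H$ and for $\Gamma=\Gamma_E$, there is a resolution of spectra
\[
E^{h\G_2^1}\to E^{hG_{48}}\to E^{hG_{12}}\to E^{hG_{12}}\to \Sigma^{48}E^{hG_{48}}.
\]
\end{theorem}

The proof in \cite{BBH} has three stages. An exact sequence of modules is built one syzygy at a time, and its last module is identified by a duality argument. The maps are then lifted to spectra, using calculations of maps between fixed point spectra. Finally, the last cofiber is identified by adapting Sections 4 and 5 of \cite{BG}, which depend on a second resolution, Henn's centralizer resolution.

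We replace the first two stages by a single space. Bisect the edges of an octahedron, so that its faces become hexagons, and glue opposite faces with a twist. The result is a closed $3$-manifold $M$ with an action of $\mathfrak S_4$, having one orbit of cells in each dimension. One quaternion identity produces a homomorphism from a finite extension $\Lambda$ of $\pi_1M$ to $\G_2^1$. One $4\times4$ determinant then shows that the completed chain complex of the universal cover $\tM$ is a resolution. This gives the algebraic resolution of \cite{BBH}, in which $\W=W(\F_4)$.

\begin{theorem}\label{thm:alg}
There is an exact sequence of complete Galois-twisted $\G_2^1$-modules
\[
0\to \W\br{\G_2^1/G_{48}'}\to \W\br{\G_2^1/G_{12}}\to \W\br{\G_2^1/G_{12}}\to \W\br{\G_2^1/G_{48}}\to \W\to 0.
\]
\end{theorem}

Theorem~\ref{thm:top} comes from filtering $F(\tM_+,E)^{h\Lambda}$ by skeleta, so there are no maps to lift and no null-homotopies to find. The third stage becomes a Thom isomorphism for the top cell, which is the octahedron itself. Apart from general facts about $E$-theory and $p$-adic Lie groups, we import two standard facts about $\tmf$: the name of the class detecting $\bar\kappa$, and the string orientation. No earlier resolution is used.

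\begin{rem}
All the differentials of our chain complex have closed formulas (Section~\ref{sec:maps}), whereas the middle map of \cite{BBH} is known through congruences. We do not put our maps into the normal form of \cite[\S3.1]{BBH}. That normal form is not part of Theorem~\ref{thm:top}.
\end{rem}

Several ingredients have precedents. Behrens \cite{Behrens} decomposed $K(2)$-local spectra using a discrete subgroup of $\G_2$ acting on a tree. Calegari--Dunfield \cite{CD} and Boston--Ellenberg \cite{BE} studied $3$-manifold groups whose pro-$p$ completions are open in the norm one group of a quaternion division algebra. Our gluing is a variation on the classical octahedral space \cite{ST}. The subgroup $K$ below comes from \cite{Beaudry}, and the traces weighted by a cube root of unity come from \cite{BBH}. The Thom isomorphism for the top cell is not new: for $\Gamma_E$ it underlies the calculation of the dual of $E^{hG_{48}}$ by Beaudry, Goerss, Hopkins and Stojanoska \cite{BGHS}, and the idea of using the string orientation is theirs. See also \cite{DKLLW} for related $RO(Q_8)$-graded periodicities. We include a short proof of it.

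\subsection*{Organization of the paper}
Section~\ref{sec:background} fixes notation, states the results we quote, and proves two lemmas on subgroups of $\G_2^1$. Section~\ref{sec:alg} constructs $M$ and proves Theorem~\ref{thm:alg}. Section~\ref{sec:top} proves Theorem~\ref{thm:top}.

\section{Background}\label{sec:background}

\subsection{The stabilizer group and its finite subgroups}\label{sec:groups}
Our conventions agree with \cite{HennCent} and \cite{BBH}. The algebra $D=\End(\Gamma)\otimes\Q$ is the algebra of Hamilton quaternions over $\Q_2$, with basis $1,i,j,k$, reduced norm $N$ and reduced trace $\tr$. The element $\omega=-\frac12(1+i+j+k)$ has order $3$, and conjugation by it sends $i\mapsto j\mapsto k\mapsto i$. The maximal order $\cO$ has maximal ideal $\pp=(1+i)$, with $\pp^2=(2)$ and $\cO/\pp=\F_4$. An element lies in $\pp^n$ exactly when $2^n$ divides its norm.

The endomorphism $\xi(x)=x^2$ satisfies $\xi^2=2$ for $\Gamma_H$ and $\xi^2=-2$ for $\Gamma_E$. We have
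\[
\Sn_2=\cO^\times,\qquad \G_2=D^\times/\langle\xi^2\rangle,\qquad \G_2^1=\{[g]\in\G_2 : N(g)\in\pm2^{\Z}\},
\]
and $\G_2/\Sn_2=\Gal=\Gal(\F_4/\F_2)$. From now on we abbreviate $G=\G_2^1$. With $s=[j-k]$ and $\pi=1+2\omega$, the finite subgroups we need are $C_2=\{\pm1\}$ and
\begin{gather*}
C_6=\langle-\omega\rangle,\qquad G_{12}=\langle C_6,s\rangle,\qquad G_{24}=\langle i,\omega\rangle,\\
G_{48}=\langle G_{24},[1+i]\rangle,\qquad G_{48}'=\pi G_{48}\pi^{-1}.
\end{gather*}
For a subgroup $T\supseteq C_2$, put $PT=T/C_2$ and $T^0=T\cap\Sn_2$.

Let $\HH$ denote the real quaternions and $V\subset\HH$ the pure ones. The group $H=PG_{48}\cong\mathfrak S_4$ acts on $V$ by conjugation. It is the rotation group of the octahedron with vertices $\pm i,\pm j,\pm k$.

\subsection{Fixed point spectra}
We write $E_*X=\pi_*L_{K(2)}(E\wedge X)$. This functor detects equivalences between $K(2)$-local spectra. Let $\mm\subset E_0$ be the maximal ideal, and let $\zeta,\bar\zeta\in\W\subset E_0$ be the primitive cube roots of unity. We quote four facts. The last two are for $\Gamma=\Gamma_E$, where $G_{24}$ is, up to conjugacy, the automorphism group of the curve.

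\begin{enumerate}[(F1)]
\item For closed $T\subseteq\G_2$, there is a $K(2)$-local spectrum $E^{hT}$ with a $T$-invariant map to $E$. For finite $T$ it is the usual homotopy fixed point spectrum. The map identifies $E_*E^{hT}$ with the functions in $E_*E\cong\Map^c(\G_2,E_*)$ that are invariant under right translation by $T$. See \cite{DH} and \cite[\S1]{BG}.
\item The inclusion $\W\subset E_0$ lifts to a $\Gal$-equivariant ring map $\W\to\pi_0E^{h\Sn_2}$. This is a consequence of $\W$ being \'etale over $\Z_2$; see also \cite[\S1]{BG}.
\item In the homotopy fixed point spectral sequence for $E^{hG_{24}}$, the image of $\bar\kappa\in\pi_{20}S^0$ is detected by a unit multiple of $e\Delta\in H^4(G_{24};E_{24})$. Here $e$ generates $H^4(G_{24};\Z_2)\cong\Z/8$, and the discriminant $\Delta$ is an invariant generator of $E_{24}$. See \cite{Bauer} and \cite[\S2.3]{BG}.
\item There are unital maps $M\mathrm{String}\to\tmf\to E^{hG_{24}}$. See \cite{AHR} and \cite{DFHH}.
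\end{enumerate}

\subsection{Twisted modules}
A Galois-twisted $G$-module is a profinite $\W$-module with a continuous action of $G$ that is semilinear through $G\to\Gal$. An example is $\W\br{G/T}=\W\otimes_{\Z_2}\Z_2\br{G/T}$ with the diagonal action. The next lemma spares us from determining two of the cell stabilizers exactly.

\begin{lemma}\label{lem:G12}
Let $C_2\subset T\subset G$ with $PT\cong\mathfrak S_3$. Then $T^0\cong C_6$, and
\[
\W\br{G/T}\cong\W\br{G/G_{12}},\qquad E^{hT}\simeq E^{hG_{12}}.
\]
\end{lemma}

\begin{proof}
The Sylow $3$-subgroups of $G$ have order $3$, so after conjugating we may assume that $\omega\in T$. Choose $t\in T\setminus C_6$. Both $t$ and $s$ invert $\omega$, so $b=ts^{-1}$ lies in the centralizer $\Z_2[\omega]^\times$ of $\omega$. In particular $t\notin\Sn_2$, and $T^0=C_6$. Multiplying $t$ by a power of $\omega$, we arrange that $b$ lies in the abelian pro-$2$ group $B=G\cap(1+2\Z_2[\omega])$. The elements $\zeta+\bar\zeta b^{\pm1}$ have augmentation $-1$, so they are units of the local ring $\W\br{B}$.

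Let $x\in\W\br{G/T}$ be the identity coset. The element $\zeta x+s(\zeta x)=(\zeta+\bar\zeta b^{-1})x$ is fixed by $G_{12}$, so it defines a map $\W\br{G/G_{12}}\to\W\br{G/T}$. As $\Sn_2^1$-modules both sides are $\W\br{\Sn_2^1/C_6}$, and the map is right multiplication by a unit. Hence it is an isomorphism.

By (F2), $R=\pi_*E^{hC_6}$ is a $\W$-module on which $s$ and $t$ act as semilinear involutions. Galois descent gives $\pi_*E^{hG_{12}}=R^s$, $\pi_*E^{hT}=R^t$ and $\W\otimes R^s=R=\W\otimes R^t$. The composite
\[
E^{hG_{12}}\xrightarrow{\ \mathrm{restriction}\ }E^{hC_6}\xrightarrow{\ \zeta\ }E^{hC_6}\xrightarrow{\ \mathrm{transfer}\ }E^{hT}
\]
sends $y\in R^s$ to $\zeta y+t(\zeta y)=(\zeta+\bar\zeta b)y$. Its $\W$-linear extension to $R$ is therefore induced by the $C_6$-equivariant self-map $\zeta+\bar\zeta b$ of $E$. That self-map is an equivalence, because $\W\br{B}$ acts on $E_*$. So the composite is an equivalence.
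\end{proof}

\subsection{The Poincar\'e duality subgroup}
Define
\[
K=\{g\in1+2\cO : N(g)=\pm1\}/C_2 .
\]
This is the group called $PK^1$ in \cite{BBH}. Since $1+i$ generates $\pp$ and $PG_{24}\to(\cO/2)^\times$ is an isomorphism, we have $PG=K\rtimes H$.

Let $\mu\in\Z_2$ be the even root of $\mu^2+\mu+2=0$. Then
\begin{equation}\label{eq:mu}
\mu\equiv2 \bmod 4,\qquad (\mu+1)^2=\mu-1=-(\mu^2+3).
\end{equation}
For each of the eight quaternions $v=\pm i\pm j\pm k$, put
\[
\beta_v=\frac{\mu+v}{\mu+1}=1+\frac{2}{\mu+1}\cdot\frac{v-1}{2}.
\]
Here $(v-1)/2\in\cO$ is a primitive cube root of unity, and $N(\beta_v)=-1$ by \eqref{eq:mu}. So $\beta_v$ defines an element of $K$.

\begin{lemma}\label{lem:K}
The group $K$ is torsion-free, is topologically generated by the $\beta_v$, and has an abelian quotient of order $16$.
\end{lemma}

\begin{proof}
For $n\ge2$, let $K_n\subseteq K$ consist of the elements represented in $1+\pp^n$. The map $g\mapsto g-1$ embeds $K_n/K_{n+1}$ in $\pp^n/\pp^{n+1}\cong\F_4$ for $n\geq3$, and embeds $K/K_3$ in $\F_4/\F_2$. If $g=1+2^mx$ has norm $\pm1$ and $m\ge2$, the formula $N(g)=1+2^m\tr(x)+4^mN(x)$ shows that $\tr(x)$ is even. Then $x$ reduces into $\F_2$. Thus $K_n/K_{n+1}$ has order at most $2$ for even $n$, and at most $4$ for odd $n$.

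For $n\ge3$ and $y\in\pp^n$ we have $(1+y)^2\equiv1+2y$ modulo $\pp^{n+3}$. So squaring embeds $K_n/K_{n+1}$ in $K_{n+2}/K_{n+3}$. If $1+2x\in K\setminus K_3$, then $x$ reduces into $\F_4\setminus\F_2$, and the square $1+4(x+x^2)$ lies in $K_4\setminus K_5$. It follows that the pro-$2$ group $K$ is torsion-free.

Each $\beta_v$ generates $K/K_3$, so $\beta_v^2$ generates $K_4/K_5$. Any two of the four quaternions $v$ with an even number of minus signs differ by an element of norm $8$. The corresponding $\beta_v$ are therefore congruent modulo $K_3$ and distinct modulo $K_4$, so their ratios exhaust $K_3/K_4$. By squaring, the subgroup generated by the $\beta_v$ fills out every $K_n/K_{n+1}$, and the bounds above are attained. In particular this subgroup is dense and $|K/K_5|=16$. Finally, $K/K_5$ is abelian because $[K,K_3]\subseteq K_5$ and $K/K_3$ is cyclic.
\end{proof}

By theorems of Lazard \cite{Lazard} and Serre \cite{Serre}, a torsion-free $2$-adic analytic pro-$2$ group of dimension $3$ is a Poincar\'e duality group of dimension $3$. Thus $H^n_c(K;\F_2)$ vanishes for $n>3$ and is dual to $H_c^{3-n}(K;\F_2)$ for $0\le n\le 3$.

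\section{Algebraic duality resolution}\label{sec:alg}

\subsection{Summary of results}
Put $\gamma=\mu+i\in\Sn_2$. Both resolutions will be read off from the following statement.

\begin{theorem}\label{thm:complex}
There is a $3$-dimensional CW complex $\tM$, a discrete group $\Lambda$ acting on it by permuting cells, and a homomorphism $\psi\colon\Lambda\to G$, with these properties.
\begin{enumerate}[(a)]
\item There is one orbit of $p$-cells for each $0\le p\le3$. The stabilizer $T_p$ of a suitable $p$-cell embeds in $G$ under $\psi$, and contains $C_2$, which acts trivially on $\tM$. Moreover
\[
T_0=\gamma G_{48}\gamma^{-1},\qquad PT_1\cong PT_2\cong\mathfrak S_3,\qquad T_3=G_{48},
\]
and the open $3$-cell is $G_{48}$-homeomorphic to $V$.
\item The augmented complex $\sD_*=\Z_2\br{G}\otimes_{\Z\Lambda}C_*(\tM)\to\Z_2$ is exact.
\end{enumerate}
\end{theorem}

Write $S_p$ for the one-point compactification of the chosen open $p$-cell. It is a $p$-sphere with an action of $T_p$.

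\begin{proof}[Proof of Theorem~\ref{thm:alg}, given Theorem~\ref{thm:complex}]
The module $\sD_p$ is induced from the character $\widetilde H_p(S_p;\Z_2)$ of $T_p$. This character is trivial for $p=0,3$. For $p=1,2$ it is trivial on $T_p^0\cong C_6$, so it factors through $\Gal$. Multiplication by the unit $\zeta-\bar\zeta$ identifies $\W$ with its twist by the sign of $\Gal$. Hence $\W\otimes\sD_p\cong\W\br{G/T_p}$ for all $p$.

Now transport the resolution $\W\otimes\sD_*$ along the automorphism $g\mapsto\gamma^{-1}g\gamma$ of $G$. This turns $T_0$ into $G_{48}$, and Lemma~\ref{lem:G12} identifies the two middle terms. It turns $T_3$ into $\gamma^{-1}G_{48}\gamma$. Since $N(\pi\gamma)=3(\mu^2+1)\equiv-1$ modulo $8$, we have $\gamma^{-1}\in\Z_2^\times\,\Sn_2^1\,\pi$. So $\gamma^{-1}G_{48}\gamma$ is conjugate in $G$ to $G_{48}'$.
\end{proof}

\subsection{The construction of the resolution}
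Let $O\subset V$ be the solid octahedron with vertices $\pm i,\pm j,\pm k$. A \emph{frame} is a triple $(a,b,c)$ of vertices with $ab=c$. The group $H$ permutes the $24$ frames transitively. A frame spans a face $F_v$, labelled by $v=a+b+c$. Bisect the edges of $O$, so that $F_v$ becomes a hexagon with corners
\[
a,\quad \tfrac{a+b}2,\quad b,\quad \tfrac{b+c}2,\quad c,\quad \tfrac{c+a}2 .
\]
Let $\phi_v\colon F_v\to F_{-v}$ move each corner one step back in this cyclic list and then apply $-1$. Extend it linearly over the sides, and then conically from the center of the face. Thus, for every frame with sum $v$,
\begin{equation}\label{eq:glue}
\phi_v(a)=-\tfrac{a+c}2,\qquad \phi_v\bigl(\tfrac{a+b}2\bigr)=-a .
\end{equation}
Using the frame $(-a,-c,-b)$ one sees that $\phi_{-v}=\phi_v^{-1}$.

Let $M$ be the quotient of $O$ by the gluings $\phi_v$. They are compatible with the action of $H$, so $H$ acts on $M$, fixing the center of $O$. Let $\Pi$ be the fundamental group of $M$ based at that point. Let $x_v\in\Pi$ be the loop that leaves $O$ through the center of $F_v$ and returns through the center of $F_{-v}$.

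\begin{lemma}\label{lem:M}
The space $M$ is a closed $3$-manifold with one vertex, four edges, four $2$-cells and one $3$-cell. The edges and the $2$-cells are each indexed, $H$-equivariantly, by the pairs $\{\pm v\}$. The group $\Pi$ is generated by the $x_v$, subject to the relations $x_vx_{-v}=1$ and
\begin{equation}\label{eq:relation}
x_v\,x_{2b-v}\,x_v\,x_{2a-v}\,x_v\,x_{2c-v}=1
\end{equation}
for all frames $(a,b,c)$, where $v=a+b+c$. The group $H_1(M;\Z)$ has order $48$.
\end{lemma}

\begin{proof}
By \eqref{eq:glue}, any two perpendicular vertices $a$ and $c$ of $O$ are both identified with $-\frac{a+c}2$. So all $18$ corners become a single vertex.

Each of the $24$ half-edges of $O$ has the form $(a,\frac{a+b}2)$ for a unique frame. Follow it around its edge cycle, using \eqref{eq:glue} for the frames with sums $v$ and $2b-v=-a+b-c$:
\[
\bigl(a,\tfrac{a+b}2\bigr)\xrightarrow{\ \phi_v\ }\bigl(-\tfrac{a+c}2,-a\bigr)\xrightarrow{\ \phi_{2b-v}\ }\bigl(c,\tfrac{c+a}2\bigr).
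\]
The middle segment lies on $F_{-v}$ and $F_{2b-v}$, and the last lies on $F_{v-2b}$ and $F_v$. So two steps replace the frame $(a,b,c)$ by $(c,a,b)$, and the cycle closes after six steps, with the original orientation. It consists of the half-edges of the frames with sum $\pm v$. The faces it crosses spell out the word \eqref{eq:relation}.

No edge is glued to itself in reverse, so $M$ is a manifold away from its vertex. The link of the vertex is a closed connected surface. It has $8$ vertices (the ends of the four edges), $24$ edges (the corners of the four hexagons) and $18$ faces. It is therefore a sphere, and $M$ is a manifold. The dual cell structure gives the stated presentation of $\Pi$.

Take as generators the four $x_v$ for which $v$ has an even number of minus signs. For such $v$, the other three labels are $2a-v$, $2b-v$ and $2c-v$. So the abelianized relation matrix has $3$ on the diagonal and $1$ elsewhere. Its eigenvalues are $6,2,2,2$, and its determinant is $48$.
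\end{proof}

\begin{lemma}\label{lem:psi}
The assignment $x_v\mapsto\beta_v$ defines an $H$-equivariant homomorphism $\psi\colon\Pi\to K$.
\end{lemma}

\begin{proof}
The assignment is equivariant, and $\beta_v\beta_{-v}=-1$ is trivial in $K$. It remains to check \eqref{eq:relation} for the single frame $(i,j,k)$. Let $v=i+j+k$ and $w=\beta_v\beta_{2j-v}\,\omega^{-1}$. Conjugation by $\omega^{-1}$ fixes $v$ and sends $j\mapsto i\mapsto k$, so the word in question equals $w^3$. Now $\omega^{-1}=(v-1)/2$, and
\[
(\mu+v)(\mu+2j-v)=\mu^2+1-2i+2\mu j+2k .
\]
Hence $\tr(w)=-(\mu^2+1+2\mu)/(\mu+1)^2=-1$. Also $N(w)=1$. Thus $w^2+w+1=0$, and $w^3=1$.
\end{proof}

The group $\Pi\rtimes H$ acts on the universal cover $\tM$, and $\psi$ extends to a homomorphism $\Pi\rtimes H\to K\rtimes H=PG$. Define $\Lambda$ to be the pullback of $\Pi\rtimes H$ along $G\to PG$, and write $\psi\colon\Lambda\to G$ for the projection. Then $\Lambda$ acts on $\tM$ through $\Lambda/C_2=\Pi\rtimes H$.

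We regard $O$ as the $3$-cell of $\tM$ containing the base point. The cell adjacent to $O$ across $F_v$ is $x_vO$, and
\begin{equation}\label{eq:deck}
x_v\cdot\phi_v(y)=y\qquad\text{for } y\in F_v .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:complex}(a)]
The group $\Pi$ permutes the lifts of each cell of $M$ freely and transitively. So by Lemma~\ref{lem:M} there is one orbit of $p$-cells, and $T_p/C_2$ maps isomorphically onto the stabilizer in $H$ of a $p$-cell of $M$. That stabilizer is $H$ for $p=0,3$, and a copy of $\mathfrak S_3$ for $p=1,2$. The isomorphism factors through $PG$, so $\psi$ is injective on $T_p$. The stabilizer of $O$ is $G_{48}$, and it acts linearly on $O$.

Let $T_0$ be the stabilizer of the vertex $i$ of $O$, and let $v=i+j+k$. The rotation $[1+i]$ fixes $i$. By \eqref{eq:glue} and \eqref{eq:deck}, so does $x_v[i+k]x_v^{-1}$. Since $[1+i]$ and $[i+k]$ generate $H$, the group $PT_0\subset PG$ is generated by $[1+i]$ and $\beta_v[i+k]\beta_v^{-1}$. By \eqref{eq:mu},
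\[
\delta:=(\mu-i)\beta_v=-1+j+(\mu+1)k,
\]
and direct multiplication gives
\[
\delta\,(i+k)=(\mu+1)(j-1)-2k=(k-i)\,\delta .
\]
As $\delta$ is a scalar multiple of $\gamma^{-1}\beta_v$, this says that $\beta_v(i+k)\beta_v^{-1}=\gamma(k-i)\gamma^{-1}$. Since $\gamma$ commutes with $1+i$, we conclude that $PT_0=\gamma H\gamma^{-1}$.
\end{proof}

\begin{prop}\label{prop:coh}
For every discrete $2$-primary torsion $K$-module $A$, the map $\psi^*\colon H^*_c(K;A)\to H^*(M;A)$ is an isomorphism.
\end{prop}

\begin{proof}
Both sides commute with filtered colimits, and every finite $A$ has a filtration with quotients $\F_2$. By the five lemma, it suffices to treat $A=\F_2$.

The map $H^1_c(K;\Q_2/\Z_2)\to H^1(M;\Q_2/\Z_2)$ is injective, because $\psi$ has dense image by Lemma~\ref{lem:K}. Its source has order at least $16$ by the same lemma. Its target has order exactly $16$ by Lemma~\ref{lem:M}. So it is an isomorphism. Call this finite group $L$.

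For both $K$ and $M$, the coefficient sequence $\F_2\to\Q_2/\Z_2\to\Q_2/\Z_2$ gives an isomorphism $H^1(-;\F_2)\cong L[2]$ and an injection $L/2\to H^2(-;\F_2)$. Poincar\'e duality shows that
\[
\dim H^2(-;\F_2)=\dim H^1(-;\F_2)=\dim L/2 ,
\]
so the injection is bijective. Hence $\psi^*$ is an isomorphism in degrees at most $2$.

Since $H^1(M;\F_2)\ne0$, duality also shows that the generator of $H^3(M;\F_2)$ is a product of classes of degrees $1$ and $2$. It therefore lies in the image of $H^3_c(K;\F_2)\cong\F_2$. Both sides vanish above degree $3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complex}(b)]
Because $PG=K\rtimes H$ and $\Lambda/C_2=\Pi\rtimes H$, we have $\sD_*=\Z_2\br{K}\otimes_{\Z\Pi}C_*(\tM)$. The Pontryagin dual of this complex computes $H^*(M;A)$ for the coinduced module $A=\Map^c(K,\Q_2/\Z_2)$. By Proposition~\ref{prop:coh}, this cohomology consists of the constant functions $\Q_2/\Z_2$ in degree $0$.
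\end{proof}

\subsection{A description of the maps}\label{sec:maps}
The following formulas are not needed in the proofs. Let $v=i+j+k$. As generators of $\sD_0,\dots,\sD_3$ take the cells $e_0=i$, $e_1=(i,\frac{i+j}2)$, $e_2=F_v$ and $e_3=O$, with $F_v$ oriented as part of $\partial O$. By \eqref{eq:deck}, the endpoint of $e_1$ is $\beta_vj\,e_0$, and $F_{-v}=-\beta_v^{-1}e_2$. The rotation $[i+j]$ carries $e_1$ to $(j,\frac{i+j}2)$. Therefore
\begin{align*}
\partial e_1&=(\beta_vj-1)\,e_0,\\
\partial e_2&=(1+\omega+\omega^2)(1-[i+j])\,e_1,\\
\partial e_3&=(1+i+j+k)(1-\beta_v^{-1})\,e_2,
\end{align*}
where the sums are taken in the group ring $\Z_2\br{G}$.

\section{Topological duality resolution}\label{sec:top}

\begin{defn}[{\cite[\S3.3.1]{HennRes}}]\label{def:res}
A sequence $X_{-1}\to X_0\to\dots\to X_n$ is a \emph{resolution of spectra} if there are cofiber sequences $Z_{p-1}\to X_p\to Z_p$ for $0\le p\le n$, with $Z_{-1}=X_{-1}$ and $Z_n\simeq *$, such that each map $X_{p-1}\to X_p$ is the composite through $Z_{p-1}$. Consecutive maps then have null composite.
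\end{defn}

Let $T\subset\G_2$ be finite, and let $S$ be a sphere spectrum with an action of $T$. A \emph{Thom class of degree $d$} for $(T,S)$ is an element of $\pi_dF(S,E)^{hT}$ whose image generates the $E_*$-module $\pi_*F(S,E)$. Multiplication by a Thom class is a $T$-equivariant equivalence $\Sigma^dE\to F(S,E)$. The product of Thom classes for $S$ and $S'$ is a Thom class for $S\wedge S'$.

\begin{prop}\label{prop:thom}
For $p=0,1,2,3$, the pair $(T_p,S_p)$ has a Thom class of degree $0$, $-1$, $-2$, $45$ respectively.
\end{prop}

We first deduce the main theorem, and then prove the proposition.

\subsection{The tower}
Let $\Lambda$ act on $E$ through $\psi$. For a pointed $\Lambda$-space $Y$, put $\Phi(Y)=F(Y,E)^{h\Lambda}$, a $K(2)$-local spectrum. Let $\tM^p$ be the $p$-skeleton, with $\tM^{-1}=\varnothing$, and define
\[
X_p=\Sigma^p\Phi(\tM^p_+/\tM^{p-1}_+),\qquad Z_p=\Sigma^{p+1}\Phi(\tM_+/\tM^p_+).
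\]
The skeletal filtration gives cofiber sequences $Z_{p-1}\to X_p\to Z_p$, and $Z_3\simeq*$. So we have a resolution of spectra
\begin{equation}\label{eq:tower}
\Phi(\tM_+)\to X_0\to X_1\to X_2\to X_3 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:top}]
Since $\tM^p_+/\tM^{p-1}_+=\Lambda_+\wedge_{T_p}S_p$, we have $X_p\simeq\Sigma^pF(S_p,E)^{hT_p}$. Proposition~\ref{prop:thom} and Lemma~\ref{lem:G12} give
\[
X_0\simeq E^{hT_0}\simeq E^{hG_{48}},\qquad X_1\simeq X_2\simeq E^{hG_{12}},\qquad X_3\simeq\Sigma^{48}E^{hG_{48}} .
\]
It remains to show that the natural map $f\colon E^{hG}\to E^{h\Lambda}\to\Phi(\tM_+)$ is an equivalence.

Each oriented $p$-cell of $\tM$ determines a map $X_p\to E$. Together these induce a map
\[
E_*X_p\to\Hom_\Lambda\bigl(C_p(\tM),E_*E\bigr)\cong\Hom^c_{\Z_2}\bigl(\Z_2\br{\G_2}\otimes_{\Z\Lambda}C_p(\tM),E_*\bigr),
\]
under which $X_p\to X_{p+1}$ corresponds, up to sign, to the cellular coboundary. This map is an isomorphism. Indeed, the Thom class identifies it with a shift of the map $E_*E^{hT_p}\to(E_*E)^{T_p}$, to which (F1) applies.

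The resolution $\sD_*\to\Z_2$ splits continuously over $\Z_2$, because torsion-free profinite $\Z_2$-modules are projective. Inducing it to $\G_2$ shows that $\Z_2\br{\G_2}\otimes_{\Z\Lambda}C_*(\tM)$ is a $\Z_2$-split resolution of $\Z_2\br{\G_2/G}$. Hence
\[
0\to\Map^c(\G_2/G,E_*)\to E_*X_0\to E_*X_1\to E_*X_2\to E_*X_3\to0
\]
is exact. The spectral sequence of the finite tower \eqref{eq:tower} therefore collapses, and $E_*\Phi(\tM_+)$ maps isomorphically onto the subgroup $\Map^c(\G_2/G,E_*)$ of $E_*X_0$. By (F1), so does $E_*E^{hG}$. Thus $E_*f$ is an isomorphism, and $f$ is an equivalence.
\end{proof}

\subsection{The Thom classes}
The following lemma lets us ignore the Galois group.

\begin{lemma}\label{lem:galois}
If $(T^0,S)$ has a Thom class of degree $d$, then so does $(T,S)$.
\end{lemma}

\begin{proof}
We may assume that there is an element $t\in T\setminus T^0$. Let $x$ be a Thom class for $(T^0,S)$, with image $y\in\pi_dF(S,E)$. By (F2) we can form $\zeta x$. The transfers of $x$ and $\zeta x$ to $T$ have images $y+ty$ and $\zeta y+\bar\zeta\,ty$. The $E_0$-span of these two elements contains the generator $(\zeta-\bar\zeta)y$. Since $E_0$ is local, one of the two is a generator.
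\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:thom}]
The case $p=0$ is trivial. By Lemma~\ref{lem:galois}, in the other cases we may replace $T_p$ by $T_p^0$.

Let $p=1$ or $2$. Then $T_p^0=C_2\times C_3$, and $C_2$ acts trivially on $S_p$. As $3$ is invertible,
\[
\pi_*F(S_p,E)^{hT_p^0}=\bigl(\pi_*F(S_p,E^{hC_2})\bigr)^{C_3}.
\]
The group $C_3$ acts on $S_p$ by maps of degree one. So the class in degree $-p$ given by the unit of $E^{hC_2}$ is invariant, and it is a Thom class.

Let $p=3$ and write $Q=G_{24}$. We need a Thom class of degree $45$ for $(Q,S^V)$.

\smallskip\noindent\emph{Step 1: reduction to $\Gamma_E$.}
The two formal group laws become isomorphic over $\F_{16}$, since both have Frobenius endomorphism $\xi^4=4$ there. By the Skolem--Noether theorem we may match up their elements $i,j,k$. The Morava $E$-theory $E'$ over $\F_{16}$ has an action of $D^\times/\langle4\rangle$, and $E=(E')^{h\langle\xi^2\rangle}$. So $E^{hC_2}=(E')^{h\langle-1,2\rangle}$, with its action of $PQ$, does not depend on $\Gamma$. Since $C_2$ acts trivially on $V$, neither does $F(S^V,E)^{hQ}$. Being a Thom class can be tested in $E'$. We may therefore take $\Gamma=\Gamma_E$.

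\smallskip\noindent\emph{Step 2: $(Q,S^\HH)$ has a Thom class of degree $20$.}
Here $Q\subset Sp(1)$ acts on $\HH$ by left multiplication. Take $EQ=S(\HH^\infty)$, with a free cell structure whose $3$-skeleton is $S(\HH)$. There is a cofiber sequence $S(\HH)_+\to S^0\to S^\HH$. So the stage of the homotopy fixed point tower that carries the classes of filtration at least $4$ is
\[
F(EQ/S(\HH),E)^{hQ}\simeq F(S^\HH,E)^{hQ}\longrightarrow E^{hQ}.
\]
By (F3), $\bar\kappa$ lifts to a class $x\in\pi_{20}F(S^\HH,E)^{hQ}$ whose leading term in $H^4(Q;E_{24})$ is a unit multiple of $e\Delta$. This leading term is the image of the underlying class $y\in E_{24}$ of $x$ under the map
\[
E_{24}^Q\cong H^4_Q(EQ,S(\HH);E_{24})\longrightarrow H^4(Q;E_{24}),
\]
which is multiplication by the Euler class of $\HH$. Now $e\Delta$ has nonzero image in $H^4(Q;E_{24}/\mm)\cong H^4(Q;\F_4)$. Hence $y\notin\mm E_{24}$, and $x$ is a Thom class.

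\smallskip\noindent\emph{Step 3: comparison of $V$ with $2\HH$.}
The virtual representation $U=V-2\HH+5$ of $Sp(1)$ has dimension $0$. As $BSp(1)$ is $3$-connected, the only obstruction to a string structure on $U$ is the class $\frac12p_1(U)\in H^4(BSp(1);\Z)\cong\Z$. Restrict to a maximal torus, and let $c$ be the first Chern class of its standard character. Then $p_1(\HH)=2c^2$ and $p_1(V)=4c^2$, so the obstruction vanishes. By (F4) we obtain a map
\[
(S^U)_{hQ}\to M\mathrm{String}\to E^{hQ}
\]
that restricts to the unit on the bottom cell. Its adjoint gives a $Q$-equivariant map $S^U\to E^{hQ}\to E$, which is a Thom class of degree $0$ for $(Q,S^U)$.

\smallskip
Finally, $S^V\simeq S^U\wedge S^\HH\wedge S^\HH\wedge S^{-5}$. Multiplying the Thom classes of the factors gives one of degree $0+20+20+5=45$.
\end{proof}

\begin{rem}
Replacing $\Lambda$ by its subgroup $\psi^{-1}(\Sn_2^1)$ of index two, the same argument also yields a resolution of the form \eqref{eq:BG}.
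\end{rem}

\end{document}
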